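\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\avg}{avg}

\title{The scaling limit of random hypertrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kahle and Newman asked whether the random $2$-dimensional hypertree has a scaling limit, analogous to the continuum random tree. We show that it does, and that so does the random $d$-dimensional hypertree for every $d\ge2$. Distance is measured by filling area. The limit is a Hilbert space carrying a random mixture of Gaussian measures, and it has an explicit recursive construction. We also show that with high probability the filling of the boundary of a simplex uses a fraction $\theta+o(1)$ of all faces, where $\theta>0$ solves $\theta=1-e^{-d\theta}$.
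\end{abstract}

\maketitle

\section{Introduction}

A large random tree has a limiting shape.

\begin{theorem}[Aldous \cite{Aldous}]\label{thm:CRT}
Give the uniform random tree on $n$ labelled vertices the uniform measure on its vertices, and divide its distances by $\sqrt n$. The resulting metric measure space converges in distribution to the continuum random tree.
\end{theorem}

Aldous constructs the limit by a line-breaking procedure, which adds one random point at a time. In this paper we prove the corresponding theorem in higher dimensions. The following notion is due to Kalai \cite{Kalai}.

\begin{definition}
A \emph{$d$-tree}, or $d$-dimensional hypertree, is a $d$-dimensional simplicial complex $T$ on the vertex set $[n]$ with complete $(d-1)$-skeleton and $\tilde H_{d-1}(T;\Q)=H_d(T;\Q)=0$.
\end{definition}

Such a complex has $N=\binom{n-1}{d}$ faces of dimension $d$, and we identify it with the set of these faces. Kalai's enumeration says that
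$$\prob(T)=|H_{d-1}(T)|^2\,n^{-\binom{n-2}{d}}$$
is a probability measure, and Lyons \cite{Lyons} showed that it is determinantal. Throughout, $T$ has this distribution, $d\ge2$ is fixed, and $n\to\infty$. We abbreviate ``with probability tending to $1$'' as w.h.p.

Kahle and Newman \cite{KN} proved that the random $2$-tree is w.h.p.\ aspherical, with hyperbolic fundamental group. Since then M\'esz\'aros has found the local limit \cite{Mlocal} and the growth rate of torsion \cite{Mtorsion}. The Cohen--Lenstra conjecture of \cite{KN} was disproved at the prime $2$ by M\'esz\'aros \cite{Mtwo} and proved at odd primes by Jung \cite{Jung}. The last question in \cite{KN} asks whether there is a scaling limit. It leaves open what should be scaled.

The path between two vertices of a tree is the unique chain whose boundary is their difference. In the same way, each real $(d-1)$-cycle $z$ bounds a unique chain $F(z)\in\R^T$, its \emph{filling}. (For extremal questions about fillings, see \cite{MNRR}.) We put $\area(z)=\|F(z)\|_1$, which recovers the graph distance when $d=1$. A \emph{simplex} will mean any $(d+1)$-subset of $[n]$, whether or not it belongs to $T$. All faces are oriented by the order of $[n]$. We measure the distance between two simplices by $\area(\partial\sigma-\partial\sigma')$.

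We now describe the limit. Let $\theta\in(0,1)$ solve $\theta=1-e^{-d\theta}$. Starting from $U_0=V_0=1$, define distributions on $(0,\infty]$ by
\begin{equation}\label{eq:RDE}
\frac1{V_{r+1}}=\sum_{j=1}^{\mathrm{Poisson}(d)}\frac1{V_r^{j}+U_r^{j,1}+\dots+U_r^{j,d-1}},\qquad
\frac1{U_{r+1}}=\frac1{V_{r+1}}+\frac1{U_r^{1}+\dots+U_r^{d}},
\end{equation}
where superscripts denote independent copies. We will see that $U_r$ converges in law to a variable $U\in(0,\infty)$ of mean $\theta$. Let $Y$ be the average of $d+1$ independent copies of $U$. Define $W\ge0$, which has mean $1$, by
\begin{equation}\label{eq:W}
\E\,\phi(W)=(1-\theta)\phi(0)+\E[Y\phi(1/Y)].
\end{equation}
Let $\mathbf e_1,\mathbf e_2,\dots$ be the standard basis of $\ell^2$. The counterpart of line-breaking is the recursion
\begin{equation}\label{eq:build}
b_j=\frac1{\chi_{j+2}}\Big(\mathbf e_j+\sum_{i<j}g_{ij}b_i\Big),\qquad q_j=\sqrt{Y_j}\;b_j .
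\end{equation}
Here $\chi_k$ is a chi variable with $k$ degrees of freedom, the $Y_j$ are copies of $Y$, the letter $g$ always denotes a standard Gaussian variable or vector, and everything is independent. Almost surely $j^{-1}\sum_{i\le j}b_ib_i^\top$ converges to a trace class operator $\Sigma$ (Lemma \ref{lem:limit}). Let $\mu$ be the law of $\sqrt Y\,\Sigma^{1/2}g$ given $\Sigma$, and let $\gamma=\sqrt{2/\pi}\,\E\sqrt Y$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $d\ge2$.
\begin{enumerate}
\item The set of simplices, with the uniform measure and the metric $\area(\partial\sigma-\partial\sigma')/(\gamma N)$, converges in distribution to $(\ell^2,\|\cdot\|,\mu)$ in the Gromov--Prokhorov topology. The same holds for the metric $\|F(\partial\sigma-\partial\sigma')\|_2/\sqrt N$.
\item Let $\sigma_1,\dots,\sigma_m$ be independent uniform simplices. The empirical law of the vectors $\big(F(\partial\sigma_j)(\tau)\big)_{j\le m}$, for $\tau\in T$, converges in distribution to the law of $\sqrt W\big(\langle q_j,g\rangle\big)_{j\le m}$ given $q_1,\dots,q_m$. This holds in the quadratic Wasserstein metric.
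\end{enumerate}
\end{theorem}

For example, the area of a given triangle in the random $2$-tree, divided by $\gamma N$, tends in law to $\sqrt Y/\chi_3$. This replaces the Rayleigh law for the distance between two vertices of a random tree. The limit is infinite-dimensional and is not a tree. It depends on $d$ only through the scalar $Y$. Along the way we show that the filling of $\partial\sigma$ w.h.p.\ uses $(\theta+o(1))N$ faces (Theorem \ref{thm:support}). For $d=2$ this is about $79.7\%$ of the complex.

The closest earlier work is that of Backhausz and Szegedy \cite{BS}, who proved that almost eigenvectors of random regular graphs are Gaussian, possibly with variance zero. Dembo and McKenzie \cite{DM} extended this to trees of finite cone type, and bulk universality for random regular graphs is treated in \cite{HHW,OAI}. We borrow from \cite{BS} the strategy of adding Gaussian noise and applying an entropy inequality. Three further difficulties arise here. The local limit is a random tree, and we work at a point of its spectrum where part of the tree degenerates. Faces share vertices, so there is no configuration model. Finally, variance zero has to be excluded. We also rely on a recent coupling of M\'esz\'aros and Peled \cite{MP}.

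Section \ref{sec:out} reviews this coupling and the local limit. Section \ref{sec:profile} constructs $Y$ and $W$. In Section \ref{sec:entropy} we prove an entropy inequality, and in Section \ref{sec:gauss} we deduce that almost-cycles and almost-cocycles are Gaussian. Section \ref{sec:size} shows that fillings are large, and Section \ref{sec:limit} proves Theorem \ref{thm:main}. Section \ref{sec:questions} lists some open questions.

\section{The $1$-out complex}\label{sec:out}

We call the $(d-1)$-faces \emph{ridges}, and write $\RR$ for the set of ridges, so $|\RR|\sim N$. In the \emph{$1$-out complex} $X$ of Linial and Peled \cite{LP}, each ridge $e$ independently chooses a uniform simplex $f_e\supset e$. We say that $e$ \emph{owns} the face $f_e$, and that the other $d$ ridges of $f_e$ are the \emph{children} of $e$.

\begin{theorem}[M\'esz\'aros--Peled, Theorem 4 in \cite{MP}]\label{thm:MP}
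There is a coupling of $T$ and $X$ with $\E|T\triangle X|=o(N)$.
\end{theorem}

In expectation only $o(N)$ simplices are chosen more than once. We treat all the $f_e$ as distinct faces.

The incidence graph of ridges and faces of $X$, marked by ownership, converges locally in probability to a random tree $\TT$; see \cite{LP,MP}. It is described by two laws $P$ and $Q$ on trees rooted at a ridge. Under $Q$, the root lies in $\mathrm{Poisson}(d)$ faces which it does not own. Each of them has an owner carrying a $Q$-tree, and $d-1$ further ridges carrying $P$-trees. Under $P$, the root also has its own face, with $d$ children carrying $P$-trees. All these subtrees are independent. Seen from a uniform ridge, $\TT$ has law $P$. Seen from a uniform face, it consists of an owner carrying a $Q$-tree and $d$ children carrying $P$-trees. A sum over the incidences at the root has the same expectation under both rootings. We refer to this as mass transport.

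The ancestors of a ridge of $\TT$, including the ridge itself, form a $\mathrm{Poisson}(d)$ branching process. If there are infinitely many, which has probability $\theta$, we call the ridge and its own face \emph{core}. Otherwise we call them \emph{peeled}. All ridges of a core face are core, and a core ridge lies in at least two core faces. Recall that $d(1-\theta)<1$.

\begin{lemma}\label{lem:ergodic}
Let $\phi$ be a measurable function from ridge-rooted trees to a separable metric space. If a.s.\ $\phi$ takes the same value at all ridges of each core face, then $\phi$ is a.s.\ constant on the event that the root is core.
\end{lemma}

\begin{proof}
We may assume that $\phi$ is an indicator. From two different children of the root, pass repeatedly to a random child, arriving at descendants $e',e''$ in generation $j$. By mass transport the tree seen from $e'$ has density $Z_j/d^j$ with respect to $P$, where $Z_j$ counts the ancestors in generation $j$. These densities are bounded in $L^2$. So for each $\epsilon>0$ there is a function $\phi_0$ of a ball of fixed radius with $\prob[\phi(e')\ne\phi_0(e')]\le\epsilon$ for all $j$. For large $j$ the values $\phi_0(e')$ and $\phi_0(e'')$ are i.i.d., and independent of the event that the root is core. On that event both equal the value of $\phi$ at the root, except with probability $O(\epsilon)$. Let $\epsilon\to0$.
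\end{proof}

Let $A$ be the adjacency matrix of the incidence graph, with the signs $[f:e]$ of the boundary map. On $\TT$ the signs can be conjugated away, and $A$ is a.s.\ essentially self-adjoint \cite[Proposition 2.2]{Bor}. Hence local convergence gives strong convergence of resolvents; see \cite{BLS}.

For $\eta>0$ and a node $u$ of $\TT$, let $x^\eta_u$ be the diagonal entry of $\eta(\eta^2+A^2)^{-1}$ at $u$. Let $x^\eta_{u\to u'}$ be the same entry after the incidence $uu'$ is deleted. The usual resolvent recursion reads, with the superscript omitted,
\begin{equation}\label{eq:rec}
\frac1{x_u}=\eta+\sum_{w\sim u}x_{w\to u},\qquad \frac1{x_{u\to u'}}=\eta+\sum_{w\sim u,\ w\ne u'}x_{w\to u}.
\end{equation}
Put $p_{uu'}=x_ux_{u'\to u}$. Then
\begin{equation}\label{eq:p}
1-p_{uu'}=\frac1{1+x_{u\to u'}x_{u'\to u}},\qquad x_u=(1-p_{uu'})x_{u\to u'},\qquad\sum_{u'\sim u}p_{uu'}=1-\eta x_u .
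\end{equation}
In particular $p$ is symmetric. Let $\partial_X$ denote the square boundary matrix of $X$. The following is the standard Bethe formula.

\begin{lemma}\label{lem:bethe}
For $\eta>0$, the quantity $|\RR|^{-1}\E\log\det(\eta^2+\partial_X\partial_X^\top)$ tends to
$$\Phi(\eta)=-\E\log x^\eta_e-\E\log x^\eta_f+\E\sum_{e\in f}\log(1-p^\eta_{ef}).$$
\end{lemma}

\begin{proof}
The limit is $\int\log(\eta^2+s^2)$ against the limiting singular value distribution, since second moments are bounded. Its derivative in $\eta$ is $\E x^\eta_e+\E x^\eta_f$. Now differentiate $\Phi$ using \eqref{eq:rec} and \eqref{eq:p}. The derivatives $x'$ are bounded by $\eta^{-2}$. A node $u$ contributes $x_u(1+\sum_wx'_{w\to u})$, and an incidence contributes $-x_fx'_{e\to f}-x_ex'_{f\to e}$. By mass transport $\Phi'=\E x^\eta_e+\E x^\eta_f$. Both functions are $2\log\eta+o(1)$ as $\eta\to\infty$.
\end{proof}

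\section{The variance profile}\label{sec:profile}

In this section we solve \eqref{eq:rec} at $\eta=0$. The solution is a likelihood ratio, as in the planted matching problem \cite{SSZ}.

Forget ownership. Cut a ridge-rooted tree after $r$ levels of ridges, give the last ridges the value $1$, and run \eqref{eq:rec} towards the root with $\eta=0$. Call the result $1/L_r$. It has the law of $U_r$ under $P$ and the law of $V_r$ under $Q$.

\begin{lemma}\label{lem:U}
Under both $P$ and $Q$, $L_r$ converges a.s.\ to $L=dP/dQ$. Under $Q$, a.s.\ $L=0$ exactly when the root is peeled. Under $P$, the variable $U=1/L$ lies in $(0,\infty)$ and has mean $\theta$.
\end{lemma}

\begin{proof}
We show by induction that $L_r$ is the density of $P$ with respect to $Q$ on trees cut at level $r$. Below a face hang $d$ unordered subtrees. Their law is $P^{\otimes d}$ for the root's own face, and the symmetrization of $Q\otimes P^{\otimes(d-1)}$ for any other face. The density of the first law with respect to the second is $d/S$, where $S$ is the sum of the $d$ values $1/L_r$. Under $Q$ the faces at the root form a Poisson process of total intensity $d$, and $P$ adds one independent point to it. So the density at level $r+1$ is the sum of $1/S$ over the faces at the root, which is $L_{r+1}$.

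Thus $L_r$ is a $Q$-martingale of mean $1$. By \eqref{eq:RDE} and the inequality between arithmetic and harmonic means,
$$\E_QL_{r+1}^2=\E_PL_{r+1}\le1+\tfrac1d\,\E_PL_r.$$
Since $d\ge2$, the martingale is bounded in $L^2$, and its limit is $dP/dQ$. Passing to the limit in the recursion shows that $s=Q(L>0)$ solves $s=1-e^{-ds}$. As $s>0$, we have $s=\theta$. A peeled root has $L=0$, and this event already has probability $1-\theta$. Finally $\E_PU=Q(L>0)$.
\end{proof}

From now on, $x$ and $p$ without a superscript refer to $\eta=0$. That is, $x_{e\to f}$ is the value of $1/L$ on the side of $e$, the other values are given by \eqref{eq:rec}, and $p_{ef}=x_ex_{f\to e}$. Lemma \ref{lem:U} gives the following.
\begin{itemize}
\item The variable $x_e$ has the law of $U$, and $(d+1)x_f$ has the law of $W$.
\item On a core face all values are positive and finite, $0<p_{ef}<1$, and \eqref{eq:p} holds.
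\item On a peeled face $x_f=0$. The owner has $p=1$ and the children have $p=0$. The value $x_e$ at the owner is the sum of the values at the children.
\end{itemize}

\begin{lemma}\label{lem:eta}
There are a constant $c_*\in(0,\infty)$ and a sequence $\eta\to0$ along which a.s.\ $x^\eta_{e\to f}\to c_*x_{e\to f}$ for every incidence. Consequently $x^\eta_{f\to e}\to x_{f\to e}/c_*$, $x^\eta_e\to c_*x_e$, $x^\eta_f\to x_f/c_*$ and $p^\eta\to p$.
\end{lemma}

\begin{proof}
On the incidences of core faces put $r_{u\to u'}=x^\eta_{u\to u'}/x_{u\to u'}$. Then \eqref{eq:rec} becomes $1/r=\epsilon+\bar r$, where
$$\bar r_{u\to u'}=\sum_{\text{core }w\sim u,\ w\ne u'}\frac{p_{uw}}{1-p_{uu'}}\,r_{w\to u},\qquad
\epsilon_{u\to u'}=x_{u\to u'}\Big(\eta+\sum_{\text{peeled }w\sim u}x^\eta_{w\to u}\Big).$$
The weights in $\bar r$ sum to $1$. Let $\bar s$ be the same weighted average of $1/r$.

Write $\langle\cdot\rangle$ for the expected sum over the incidences of the root face, with weights $p(1-p)$. The incidences are either all directed towards the face or all directed away from it, and $\langle\cdot\rangle'$ refers to the opposite choice. Mass transport gives $\langle\bar r\rangle=\langle r\rangle'$ and $\langle\bar s\rangle=\langle1/r\rangle'$. Hence, for either choice,
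$$\langle\bar s\rangle=\langle\epsilon\rangle'+\langle r\rangle .$$

We claim that $\langle r\rangle<\infty$ and $\langle\epsilon\rangle=O(\eta)$. Note that $x_e\le1/x_{f_e\to e}$, which has finite mean and is independent of everything attached to the other faces at $e$. The first claim then follows from $p(1-p)r_{u\to u'}\le x_{u'}/\eta$. For the second, we have $\sum_{u'}p_{uu'}(1-p_{uu'})x_{u\to u'}=x_u$. If $w$ is a peeled face and $u$ is a child of its owner, then induction in \eqref{eq:rec} bounds $x^\eta_{w\to u}$ by $\eta$ times the number of ancestors of the owner. Given that it is finite, this number has finite mean, because $d(1-\theta)<1$. This proves the claim.

Thus $\langle\bar s-r\rangle=O(\eta)$. On the other hand,
$$\bar s-r=\Big(\bar s-\frac1{\bar r}\Big)+\frac{\epsilon}{\bar r(\bar r+\epsilon)}\ \ge\ \Big(\bar s-\frac1{\bar r}\Big)+\eta\,x_{u\to u'}r^2,$$
and $\bar s\ge1/\bar r$ by Jensen's inequality. So, as $\eta\to0$, $r$ is tight for both directions of incidence. Then $1/r=\epsilon+\bar r$ is tight too, and $\bar s-1/\bar r\to0$ in probability.

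Apply this to the incidence from a core face to its owner. By strict convexity, the difference between the values of $r$ sent by two children tends to $0$ in probability. These two values are the same function of two independent $P$-trees. So along a subsequence $r\to c_*$ a.s.\ on $P$-trees, for some constant $c_*\in(0,\infty)$. The same holds on core $Q$-trees, whose law is absolutely continuous with respect to $P$ once ownership is forgotten. On a peeled $Q$-tree, $1/x^\eta_{e\to f}$ is at most $\eta$ times the number of ancestors of $e$, and tends to $0$.
\end{proof}

From now on $\eta$ ranges over this sequence.

\section{An entropy inequality}\label{sec:entropy}

We treat two cases together. In the \emph{cochain case} the ridges are called \emph{variables} and the faces of $X$ are called \emph{checks}. In the \emph{chain case} the roles are reversed. A function $z$ on the variables gives each incidence $(e,f)$ a value, namely $z(e)$ in the cochain case and $[f:e]z(f)$ in the chain case.

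Let $z$ be a random function on the variables, depending on $X$ in any way, with $\E\|z\|_2^2=O(N)$. Given $X$ and $z$, let the \emph{noise} $\xi=\xi^\eta$ be a centred Gaussian function on the variables with covariance $\eta(\eta^2+A^2)^{-1}$. At each ridge we list the incidences, starting with its own face and continuing in an independent random order.

Since the ridges of a simplex share vertices, their values may be dependent. We remove this dependence by conditioning on a random sample, a standard device for exchangeable arrays \cite{Austin}.

The \emph{record} of a ridge $e$ consists of the isomorphism type of the incidence graph rooted at $e$, with the list at $e$, together with the signs and the values of $z$ and of every $\xi^\eta$ on this list. Encode it by a sequence $\rho_1(e),\rho_2(e),\dots$ of finite-valued functions, chosen to include the countably many such functions used below. Let $\omega_1,\omega_2,\dots$ be independent uniform vertices. For a tuple $\mathbf i$ of vertices, let $\kappa_m(\mathbf i)$ consist of
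\begin{itemize}
\item the relative order of the entries of $(\mathbf i,\omega_1,\dots,\omega_m)$, and
\item the values of $\rho_1,\dots,\rho_m$ on those ridges spanned by these entries which contain some $\omega_l$.
\end{itemize}
Put $\kappa=(\kappa_m)_{m\ge1}$. For a ridge $e$, $\kappa(e)$ refers to its increasing tuple.

A \emph{generic} tuple is one whose entries are independent uniform vertices. We consider a generic simplex $\sigma=(i_0,\dots,i_d)$. We also consider a \emph{typical face} $f=(i_0,\dots,i_d)$, where $(i_1,\dots,i_d)$ is a generic ridge and $f$ is the face it owns. In both cases $e_j$ is the ridge omitting $i_j$. Pass to a subsequence along which the joint laws of all these data converge, and use the same letters for the limits. In the limit we have three $\sigma$-fields:
\begin{itemize}
\item $\G_e$, generated by $\kappa(e)$ and the tree rooted at $e$, with its list;
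\item $\G_f$, generated by $\kappa(f)$ and the tree rooted at $f$, with $e_0,\dots,e_d$ numbered;
\item $\G_{ef}$, generated by $\kappa(e)$ and the tree rooted at the incidence $(e,f)$.
\end{itemize}
The last is coarser than the other two. Since the lists are in random order, the value of $z$ on an incidence has the same law given $\G_e$ as given $\G_{ef}$.

\begin{lemma}\label{lem:kappa}
The following hold in the limit.
\begin{enumerate}
\item[(a)] The tree is independent of $\kappa$, both at a generic ridge and at a typical face. Moreover $\kappa(f)$ has the law of $\kappa(\sigma)$.
\item[(b)] At a check $c$, given $\G_c$ and the values of $z$, the vector $(A_{cv}\xi_v)_{v\sim c}$ is centred Gaussian with inverse covariance $\diag(1/x^\eta_{v\to c})+\eta^{-1}\mathbf 1\mathbf 1^\top$. Similarly, at a variable $v$ the noise is $N(0,x^\eta_v)$.
\item[(c)] Given $\kappa(\sigma)$, the records of $e_0,\dots,e_d$ are independent, and the law of the $j$th depends only on $\kappa(e_j)$.
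\item[(d)] Given $\kappa(\emptyset)$, the data attached to disjoint generic simplices are i.i.d., and the conditional law of their records is the limit of the empirical law. In particular, a function of $\kappa(\sigma)$ which is a.s.\ unchanged when any one vertex is resampled is a function of $\kappa(\emptyset)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $\kappa_m(\cdot)$ is determined by $\omega_1,\dots,\omega_m$ and by $O(n^{d-1})$ finite labels. So it has $e^{o(N)}$ possible values. Fix one of them, and count the ridges $e$ for which the ball around $e$ is a given finite tree and $\kappa_m(f_e)$ takes a given value. The expected frequency factorizes asymptotically, by symmetry. The count changes by $O(1)$ when one ridge changes its choice. (Generate the lists by giving each face an independent uniform mark.) The bounded differences inequality gives concentration with failure probability $e^{-\Omega(N)}$, which survives the union bound.

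(b) Deleting $c$ from the tree makes its neighbours independent, with variances $x^\eta_{v\to c}$. Restoring $c$ adds the rank one term to the inverse covariance. By strong resolvent convergence, the noise near the root is asymptotically independent of the noise on the finitely many faces and ridges in $\kappa_m$. Indeed each of these contains some $\omega_l$, so its distance from the root tends to infinity.

(c) Regard $i_0$ as $\omega_{m+1}$. Then $\kappa_{m+1}(e_0)$ determines $\kappa_m(\sigma)$, up to an independent reordering of $i_1,\dots,i_d$. It also determines $\rho_{\le m}(e_j)$ for $j\ge1$. So for fixed $l$,
$$H\big(\rho_{\le l}(e_0)\mid\kappa_{m+1}(e_0)\big)\le H\big(\rho_{\le l}(e_0)\mid\kappa_m(\sigma),(\rho_{\le m}(e_j))_{j\ge1}\big)\le H\big(\rho_{\le l}(e_0)\mid\kappa_m(e_0)\big).$$
The outer terms have the same limit as $m\to\infty$. Hence, given $\kappa(e_0)$, the record of $e_0$ is independent of $\kappa(\sigma)$ and the other records. The same holds for each $e_j$.

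(d) This is de Finetti's theorem. The limiting frequencies are functions of $\kappa(\emptyset)$, since they can be read off from tuples of the $\omega_l$ with large $l$.
\end{proof}

Now label each incidence by its value of $z+\xi$, rounded to a multiple of $\Delta$ and clipped to $[-R,R]$, where $\Delta$ and $R$ are rational. Write $a$ for the whole labelling, $a_{ef}$ for one label, and $a_e$ or $a_f$ for the labels at a node. The next inequality is a simplicial version of the star--edge inequalities in \cite{BS,BC}. The proof uses Radhakrishnan's random order argument \cite{Rad}.

\begin{theorem}\label{thm:entropy}
We have
$$\limsup_{n\to\infty}\frac{H(a\mid X)}{|\RR|}\le H(a_e\mid\G_e)+H(a_f\mid\G_f)-\sum_{j=0}^dH(a_{e_jf}\mid\G_{e_jf}).$$
\end{theorem}

\begin{proof}
Include the lists in $X$. With $D\sim\mathrm{Poisson}(d)$, this gives $H(X)/|\RR|=\log n+\E\log D!+o(1)$.

Fix $r$. The level $0$ type of a directed incidence $u\to u'$ is its direction and its ownership mark. Its level $i+1$ type consists of its level $i$ type and the multiset of level $i$ types of $w\to u$ for $w\ne u'$. The multiset is replaced by a dummy symbol if it has more than $r$ elements. The \emph{type} of an incidence is the pair of level $r$ types of its two directions. There are finitely many types, and as $r\to\infty$ they increase to determine the tree. The \emph{state} $s$ of an incidence is its type together with its label. Let $\lambda(e)$ be the list of states at $e$.

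We describe $(X,a)$ in three steps. First we give the function $\kappa_m(\cdot)$, at a cost of $o(N)$. Next we give all the lists $\lambda(e)$, at a cost of at most $|\RR|H(\lambda(e)\mid\kappa_m(e))$, where $e$ is uniform. Finally we give the \emph{choice} of each ridge $e=e_0$. A choice is a simplex $\sigma\supset e_0$, together with a position other than the first in each of the lists at $e_1,\dots,e_d$. It determines states $s_0,\dots,s_d$, where $s_0$ is the first entry of $\lambda(e_0)$.

Let $\pi(\cdot\mid\kappa_m(f))$ be the limiting conditional law of the states at a typical face. Let $\nu(s\mid\kappa_m(e))$ be the limiting conditional mean number of incidences in state $s$ at a generic ridge. For $\delta>0$, give a choice the weight
$$\frac1n\left(\delta+\frac{\pi(s_0,\dots,s_d\mid\kappa_m(\sigma))}{\prod_{j=0}^d\big(\delta+\nu(s_j\mid\kappa_m(e_j))\big)}\right).$$
The bracket is bounded uniformly in $m$, and degrees have bounded moments of all orders. By Lemma \ref{lem:kappa}(c) and martingale convergence, the mean total weight of all choices of a uniform ridge is therefore at most $1+\delta d^d+o(1)$. Here and below, $n\to\infty$ first and then $m\to\infty$.

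Reveal the choices in the order of independent uniform times $t_e\in[0,1]$. Let $Z_e$ be the total weight of those choices of $e$ whose positions are still unused at time $t_e$. By Gibbs' inequality, the choice of $e$ costs at most $\E\log Z_e$ minus the expected logarithm of the weight of its true choice.

If $\sigma$ is not a face of $X$, then the $d$ positions of a choice are used by $d$ different faces, none of which is $f_e$. Given $t_e=t$, they are all unused with probability $(1-t)^d$. The choices with $\sigma\in X$ have mean total weight $O(1/n)$. By Jensen's inequality, the average of $\E\log Z_e$ over $e$ is at most
$$\int_0^1\log\big((1-t)^d(1+\delta d^d)\big)\,dt+o(1)=-d+O(\delta)+o(1).$$
At a typical face, the law of $s_j$ given $\kappa_m(e_j)$ is $\nu$ for $j=0$ and $\nu/d$ for $j\ge1$. So minus the logarithm of the true weight has mean at most
$$\log n+d\log d+H(s_0,\dots,s_d\mid\kappa_m(f))-\sum_jH(s_j\mid\kappa_m(e_j))+O(\delta)+o(1),$$
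where the implied constant depends only on the number of states. Now add the costs, subtract $H(X)$, and let $\delta\to0$. Since $H(D)=d-d\log d+\E\log D!$, we obtain
$$\limsup\frac{H(a\mid X)}{|\RR|}\le H(\lambda(e)\mid\kappa(e))-H(D)+H(s_0,\dots,s_d\mid\kappa(f))-\sum_jH(s_j\mid\kappa(e_j)).$$

Split each term into the entropy of the types and the entropy of the labels given the types. By Lemma \ref{lem:kappa}(a), the types are independent of $\kappa$. At any node the incoming types are independent given the degree, and they determine the outgoing types. The two directions of an incidence are also independent. Let $h_1,h_2$ be the entropies of the types of $e\to f$ and $f\to e$ when $e$ owns $f$, and let $h_3,h_4$ be the same when it does not. The types contribute
$$(H(D)+h_2+dh_4)-H(D)+(h_1+dh_3)-(h_1+h_2)-d(h_3+h_4)=0 .$$
Letting $r\to\infty$ in the remaining terms finishes the proof.
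\end{proof}

\section{Almost-cycles and almost-cocycles are Gaussian}\label{sec:gauss}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:gauss}
Let $z$ be a random real function on the ridges or on the faces of $T$, depending on $T$ in any way. Suppose that $\sup_R\limsup_nN^{-1}\E\sum\min(z^2,R)<\infty$.
\begin{enumerate}
\item Suppose $z$ is a function on ridges, and $z(\partial\tau)\to0$ in probability for a uniform $\tau\in T$. Then every subsequential limit in distribution of the empirical law of $z(\partial\sigma)$, over all simplices $\sigma$, is the law of $\sqrt{tY}g$ with a random parameter $t\ge0$.
\item Suppose $z$ is a function on $T$, and $(\partial z)(e)\to0$ in probability for a uniform ridge $e$. Then every subsequential limit in distribution of the empirical law of $z$ is the law of $\sqrt{tW}g$ with a random parameter $t\ge0$.
\end{enumerate}
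\end{theorem}

We will use the entropic form of the geometric Brascamp--Lieb inequality, with its equality case \cite{Barthe,CC}. We include a proof of the version we need. The letter $I$ denotes mutual information.

\begin{lemma}\label{lem:BL}
Let $u_j$ be unit vectors in $\R^k$ and $c_j>0$, with $\sum_jc_ju_ju_j^\top=\mathrm{Id}$. Let $z$ be a random vector with finite second moment, independent of $g$. Then
$$I(z;z+g)\le\sum_jc_j\,I\big(u_j\cdot z;\,u_j\cdot(z+g)\big).$$
If equality holds, $k\ge2$, and no two $u_j$ are orthogonal, then $z$ is Gaussian with covariance $t\,\mathrm{Id}$ for some $t\ge0$.
\end{lemma}

\begin{proof}
Put $y=\sqrt s\,z+g$. By \cite{GSV}, $I(z;z+g)=\frac12\int_0^1\E\|z-\E[z\mid y]\|^2ds$, and likewise in one dimension. The integrand is $\sum_jc_j\E(u_j\cdot z-\E[u_j\cdot z\mid y])^2$. It can only increase if the $j$th conditioning is on $u_j\cdot y$ alone. This proves the inequality.

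Under equality, for some $s>0$ each $u_j\cdot\E[z\mid y]$ is a function of $u_j\cdot y$. The Jacobian of $y\mapsto\E[z\mid y]$ is symmetric. It has each $u_j$ as an eigenvector, with an eigenvalue depending only on $u_j\cdot y$. Non-orthogonal eigenvectors share their eigenvalue, so the Jacobian is scalar. It is constant because $k\ge2$. The gradient of the log-density of $y$ is $\sqrt s\,\E[z\mid y]-y$. So $y$ is Gaussian with scalar covariance, and hence so is $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Set to zero the entries of $z$ above a slowly growing level, and move $z$ from $T$ to $X$ by Theorem \ref{thm:MP}. This affects $o(N)$ variables and checks in expectation. So we are in the setting of Section \ref{sec:entropy}, and in the limit $\sum_{v\sim c}A_{cv}z_v=0$ at every check. In the chain case, induction on the number of ancestors shows that $z=0$ on peeled faces.

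\smallskip
\emph{Step 1: mutual information.} Let $R\to\infty$ in Theorem \ref{thm:entropy}. The second moment bound makes the entropy per variable lost by clipping tend to zero, uniformly in $n$. For unclipped labels,
$$H(a\mid X)\ge h(\xi\mid X)-|\RR|\log\Delta,$$
where $h$ denotes differential entropy. On the right of Theorem \ref{thm:entropy}, the variable carries one real value, the check carries $d+1$ on average, and $d+1$ are subtracted. So the terms $\log\Delta$ cancel. Let $\Delta\to0$, using the Gaussian upper bound on entropy for domination. We get the inequality of Theorem \ref{thm:entropy} with $h(\xi\mid X)$ on the left and differential entropies of $z+\xi$ on the right.

For $z=0$ it is an equality. Indeed, the covariance in Lemma \ref{lem:kappa}(b) has determinant $\eta x^\eta_c\prod_vx^\eta_{v\to c}$. So by \eqref{eq:p} the right side is $\frac12\log(2\pi e\eta)-\frac12\Phi(\eta)$, and by Lemma \ref{lem:bethe} so is the left side. Subtracting this equality gives
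\begin{equation}\label{eq:info}
\E I_c+\E I_v\ge\E\sum_{v\sim c}I_{vc}.
\end{equation}
Here $I_c$, $I_v$ and $I_{vc}$ are the mutual informations between the values of $z$ and of $z+\xi$ at a check, a variable and an incidence. They are computed under the conditional laws given $\G_c$, $\G_v$ and $\G_{vc}$.

Let $I_{v|c}$ be the information for the single value $z_v$, computed given $\G_c$, and put
$$\mathcal D_c=\sum_{v\sim c}(1-p^\eta_{vc})I_{v|c}-I_c.$$
Then $\mathcal D_c\ge0$. To see this, change coordinates so that the noise at $c$ is standard. The inverse covariance in Lemma \ref{lem:kappa}(b) becomes a decomposition of the identity. The weight of the coordinate $v$ is $x^\eta_v/x^\eta_{v\to c}=1-p^\eta_{vc}$, and the one remaining functional vanishes on $z$. So Lemma \ref{lem:BL} applies.

By \eqref{eq:p} and mass transport, \eqref{eq:info} can be rewritten as
\begin{equation}\label{eq:deficit}
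\E\mathcal D_c+\E\sum_{v\sim c}(1-p^\eta_{vc})(I_{vc}-I_{v|c})+\E\sum_{v\sim c}p^\eta_{vc}(I_{vc}-I_v)\le\E[\eta x^\eta_vI_v]\le\frac\eta2\,\E z_v^2 .
\end{equation}
The last step uses $I_v\le\E[z_v^2\mid\G_v]/(2x_v^\eta)$. The second and third terms are weighted averages of relative entropies, between the law of $z_v+\xi_v$ under a finer conditioning and its law given $\G_{vc}$. So all three terms are averages of nonnegative quantities.

\smallskip
\emph{Step 2: the limit $\eta\to0$.} Observing $z+\xi$ at a check reveals the signed sum of the noise. In the chain case it also reveals the noise on peeled faces. So in computing $I_c$ we may discard the peeled variables in the chain case, and take the signed noise on the remaining variables to be independent $N(0,x^\eta_{v\to c})$ conditioned on having sum zero. By Lemma \ref{lem:eta} this law converges to a nondegenerate Gaussian law on the hyperplane, with marginal variances proportional to $x_v$.

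By Fatou's lemma, all three terms of \eqref{eq:deficit} vanish for this limiting noise and the weights $p$. Gaussian convolution is injective, so we obtain the following.
\begin{enumerate}
\item[(i)] On each incidence of a core face, $z$ has the same law given $\G_f$ as given $\G_{ef}$.
\item[(ii)] At a core check with at least three core neighbours, $z$ is conditionally Gaussian. Its variances are $t\,x_v$, with the same $t$ for all these neighbours. This follows from Lemma \ref{lem:BL}, since any two coordinates of the noise have negative covariance.
\item[(iii)] In the cochain case, at a peeled face, the values of $z$ at the children are independent given $\G_f$. Each has the same law as given $\G_{ef}$. Indeed the limiting noises at the children are independent and have weight $1$, so $\mathcal D_f$ becomes the relative entropy between the joint law of $z+\xi$ at the children and the product of its marginals.
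\end{enumerate}
By Lemma \ref{lem:kappa}(a), for almost every tree these statements hold for almost every value of $\kappa(\sigma)$. We may therefore fix the tree and vary the generic tuple $\sigma$.

\smallskip
\emph{Step 3: cochains.} Fix a tree rooted at a core face. By (i) and (ii), the parameter $t$ is a function of $\kappa(e_j)$ for every $j$. By Lemma \ref{lem:kappa}(d) it is a function of $\kappa(\emptyset)$. By Lemma \ref{lem:ergodic} this function does not depend on the tree.

Let $m_j$ be the conditional mean of $z(e_j)$ given the tree and $\kappa(e_j)$. Extend it to an alternating function of generic $d$-tuples. The check equation gives
$$\sum_j(-1)^jm_j(\sigma\setminus i_j)=0.$$
Add to this the same identity with $i_j$ and $i_{j+1}$ exchanged. For $m'=m_j-m_{j+1}$ we get $m'(\sigma\setminus i_j)=-m'(\sigma\setminus i_{j+1})$. So $m'$ changes sign when one of its arguments is resampled. Comparing three independent values of that argument shows that $m'=0$. Thus all the $m_j$ equal one function $m$, and $m(\partial\sigma)=0$. By Lemma \ref{lem:ergodic}, $m$ does not depend on the tree.

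We have shown that at a core ridge, $z(e)$ has law $N(m(e),t\,x_e)$ given $\G_e$. By (iii), a peeled ridge has this property whenever all its children do. The peeled descendants of a peeled ridge form a branching process with mean offspring $d(1-\theta)<1$, so the property holds at all ridges. By Lemma \ref{lem:kappa}(c), given $\kappa(\sigma)$ and the $d+1$ independent trees, $z(\partial\sigma)$ has law $N(0,t\sum_jx_{e_j})$. Part (1) follows from Lemma \ref{lem:kappa}(d), after rescaling $t$.

\smallskip
\emph{Step 4: chains.} If a ridge lies in exactly two core faces $f,f'$, then the two values of $z$ are opposite and $x_f=x_{f'}$. Each child of a core ridge lies in a third core face with probability $\theta$, independently. So every core face is joined to a ridge with at least three core faces by a finite path through ridges with exactly two. By (i) and (ii), $z$ is therefore conditionally Gaussian on every core face, with variance $t\,x_f$, and $t$ agrees on adjacent core faces. As in Step 3, $t$ is a function of $\kappa(\emptyset)$ alone.

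Fix the tree. By (i), the conditional mean of $z$ on the oriented face $(i_0,\dots,i_d)$ is an alternating function of $(i_1,\dots,i_d)$. By (i) again, it does not depend on $i_1$. An alternating function of $d\ge2$ arguments which does not depend on one of them is zero. So $z(f)$ has law $N(0,t\,x_f)$ given $\G_f$. This also holds on peeled faces, where both sides vanish. Part (2) follows from Lemma \ref{lem:kappa}(d).
\end{proof}

\section{Nontriviality and the size of fillings}\label{sec:size}

Theorem \ref{thm:gauss} allows $t=0$. In this section we rule this out for fillings.

\begin{theorem}\label{thm:support}
Let $\sigma$ be a uniform simplex. The fraction of faces of $T$ on which $F(\partial\sigma)$ is nonzero tends to $\theta$ in probability, and $N/\|F(\partial\sigma)\|_2^2$ is tight.
\end{theorem}

We remove $k$ faces from $T$ and put them back one at a time. The two parts of Theorem \ref{thm:gauss} together leave only two possibilities at each $k$, and a single face cannot cause a jump from one to the other.

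The space of $(d-1)$-cycles has dimension $N$, and on it $\sum_\sigma\partial\sigma\,\partial\sigma^\top=n\,\mathrm{Id}$. There are $nN/(d+1)$ simplices. If $\Gamma_S$ is the Gram matrix of the boundaries of a set $S$ of simplices, then $\prob[S\subseteq T]=\det(\Gamma_S/n)$ \cite{Lyons}.

Order the faces of $T$ at random as $\tau_1,\dots,\tau_N$, and put $S_k=T\setminus\{\tau_1,\dots,\tau_k\}$. Let $\Pi_k$ be the orthogonal projection onto the $k$-dimensional space of cycles orthogonal to all $\partial\tau$ with $\tau\in S_k$. For a simplex $\sigma$ and for $\tau\in S_k$, define
$$y_k(\sigma)=\frac{N}{(d+1)k}\|\Pi_k\partial\sigma\|^2,\qquad w_k(\tau)=\frac{(d+1)(k+1)}N\big(\Gamma_{S_k}^{-1}\big)_{\tau\tau}.$$
We record four facts.
\begin{itemize}
\item The average of $y_k$ is $1$. Given $S_k,S_{k+1},\dots$, the face $\tau_k$ equals $\sigma$ with probability proportional to $y_k(\sigma)$. This is a ratio of two Gram determinants.
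\item We have $w_k(\tau_{k+1})=1/y_{k+1}(\tau_{k+1})$, since $1/(\Gamma_S^{-1})_{\tau\tau}$ is the squared distance from $\partial\tau$ to the span of the other boundaries.
\item For the same reason, $w_k(\tau)/(k+1)$ is nonincreasing in $k$.
\item The average of $|y_k-y_{k-1}|$ is at most $2/k$, since $\Pi_k-\Pi_{k-1}$ is a projection of rank one.
\end{itemize}
For $R>0$ put
$$\alpha_k(R)=\avg_\sigma\min(y_k(\sigma),R),\qquad\beta_k(R)=\avg_{\tau\in S_k}\min(Rw_k(\tau),1).$$

\begin{lemma}\label{lem:ab}
If $K\to\infty$, then for each fixed $R$, $\max_{K\le k\le N/4}|\alpha_k(R)-\beta_k(R)|\to0$ in probability.
\end{lemma}

\begin{proof}
The variable $\min(Rw_j(\tau_{j+1}),1)$ has conditional mean $\beta_j$ given $S_0,\dots,S_j$. It has conditional mean $\alpha_{j+1}$ given $S_{j+1},S_{j+2},\dots$. Apply Azuma's inequality in both directions of time, on the two intervals of length $\lfloor k^{3/4}\rfloor$ with an endpoint at $k$. On each interval the averages of $\beta_j$ and $\alpha_{j+1}$ differ by $O(k^{-1/4})$, except with probability $\exp(-\Omega(k^{1/4}))$. This bound is summable.

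On both intervals $\alpha_{j+1}=\alpha_k+O(k^{-1/4})$. By monotonicity, $\beta_j\le\beta_k+O(k^{-1/4})$ on the upper interval and $\beta_j\ge\beta_k-O(k^{-1/4})$ on the lower one. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
Let $k$ be any random index with $K\le k\le K'$, where $K\to\infty$ and $K'=o(N)$. Every subsequential limit of the empirical law of $y_k$ is the law of $tY$, with a random $t\in\{0,1\}$.
\end{lemma}

\begin{proof}
Let $z$ be a Gaussian function on the ridges with covariance $N\Pi_k/((d+1)k)$. It satisfies the hypotheses of Theorem \ref{thm:gauss}(1), and $z(\partial\sigma)$ has variance $y_k(\sigma)$. The average of $\cos(sz(\partial\sigma))$ is an $|s|k^{-1/2}$-Lipschitz function of the underlying standard Gaussian vector. So it is concentrated around the average of $\exp(-s^2y_k(\sigma)/2)$. Hence the limiting law of $y_k$ is that of $tY$, for some $t\ge0$.

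Next let $\zeta$ be a Gaussian function on $S_k$ with covariance $(d+1)(k+1)\Gamma_{S_k}^{-1}/N$, extended by zero. Then $\zeta(\tau)$ has variance $w_k(\tau)$, and $\E\|\partial\zeta\|^2=o(N)$. By Lemma \ref{lem:ab},
$$\avg\min(w_k,R)=R\beta_k(1/R)=R\alpha_k(1/R)+o(1)\le1+o(1).$$
So Theorem \ref{thm:gauss}(2) applies, and the limiting law of $\zeta$ gives mass $0$ or $\theta$ to $\R\setminus\{0\}$. In the joint limit of the empirical laws, $\zeta$ vanishes exactly where $w_k$ does, because $\zeta(\tau)$ is $\sqrt{w_k(\tau)}$ times a standard Gaussian. So the limiting law of $w_k$ gives mass $0$ or $\theta$ to $(0,\infty)$.

This mass is the limit as $R\to\infty$ of the limiting value of $\beta_k(R)$. By Lemma \ref{lem:ab} it equals $\lim_R\E[\min(tY,R)\mid t]=t\theta$.
\end{proof}

\begin{lemma}\label{lem:rows}
We have $\lim_{\epsilon\to0}\liminf_n\prob[w_0(\tau_1)\ge\epsilon]\ge\theta$.
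\end{lemma}

\begin{proof}
We first find one scale at which $t=1$. Deleting $k$ faces from a set $S$ lowers the remaining block of $\eta(\eta^2+\Gamma_S)^{-1}$ by a positive semidefinite matrix of rank at most $k$ and norm at most $1/\eta$. So the diagonal entries change by at most $k/\eta$ in total. By Theorem \ref{thm:MP}, the empirical law of the diagonal of $\eta(\eta^2+\Gamma_T)^{-1}$ therefore tends in probability to the law of $x^\eta_f$.

By Lemma \ref{lem:eta} there is $c>0$ with $\prob[x^\eta_f>2c]>2c$ for all small $\eta$. Put $\delta=c^2/4$ and $k=\lfloor\delta\eta N\rfloor$. Passing from $T$ to $S_k$ lowers at most $cN/4$ diagonal entries by more than $c$. Since $w_k(\tau)\ge\delta\,\eta\,(\eta^2+\Gamma_{S_k})^{-1}_{\tau\tau}$, w.h.p.\ $\beta_k(1)\ge\delta c^2$. This bound does not depend on $\eta$. Letting $\eta\to0$ slowly, we get a sequence $K'=o(N)$, tending to infinity, with $\beta_{K'}(1)\ge\delta c^2$ w.h.p. By Lemmas \ref{lem:ab} and \ref{lem:dichotomy}, $\alpha_{K'}(1)\to\alpha:=\E\min(Y,1)$ in probability.

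Now let $K\to\infty$ arbitrarily slowly. Let $k$ be the largest index in $[K,K']$ with $\alpha_k(1)\le\alpha/2$, or $K'$ if there is none. If there is one, then w.h.p.\ $\alpha_k(1)\ge\alpha/2-2/K$. But by Lemma \ref{lem:dichotomy}, $\alpha_k(1)$ is w.h.p.\ close to $0$ or to $\alpha$. So w.h.p.\ there is no such index, and $t=1$ at the index $K$.

It follows that $\beta_K(R)\to\E\min(Y,R)$, which tends to $\theta$ as $R\to\infty$. Since $w_0\ge w_K/(K+1)$, a fraction at least $\theta-o(1)$ of the faces have $w_0\ge K^{-2}$. As $K$ grows arbitrarily slowly, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:support}]
Let $z$ span the range of $\Pi_1$, scaled so that $z(\partial\sigma)^2=y_1(\sigma)$. Pairing $z$ with the equation $\partial F(\partial\sigma)=\partial\sigma$ gives
$$F(\partial\sigma)(\tau_1)^2=y_1(\sigma)/y_1(\tau_1)=y_1(\sigma)\,w_0(\tau_1).$$
By Theorem \ref{thm:gauss}(1), along a subsequence the empirical law of $y_1$ tends to that of $tYg^2$. We have $\prob[y_1(\tau_1)\le R\mid S_1]\le\alpha_1(R)$. So in the limit, $w_0(\tau_1)>0$ implies $t>0$, which in turn implies $y_1(\sigma)>0$ a.s. By Lemma \ref{lem:rows},
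\begin{equation}\label{eq:lower}
\lim_{\epsilon\to0}\liminf_n\prob\big[\,|F(\partial\sigma)(\tau_1)|\ge\epsilon\,\big]\ge\theta .
\end{equation}

For the upper bound, couple $T$ with $X$, and consider the ridges $e$ whose ancestors in $X$ form a tree of size at most $r$. Their proportion tends to $1-\theta$ as $n\to\infty$ and then $r\to\infty$. For all but $o(N)$ of them, no ancestor is a ridge of $\sigma$, and every ancestor lies in the same faces in $T$ as in $X$, without repetitions. Induction on the ancestors then gives $F(\partial\sigma)(f_e)=0$. So w.h.p.\ at most $(\theta+o(1))N$ coefficients are nonzero.

Together with \eqref{eq:lower}, this shows that the fraction of coefficients of absolute value at least $\epsilon$ tends to $\theta$ in probability, as $n\to\infty$ and then $\epsilon\to0$. Both claims follow.
\end{proof}

\section{$T$ has a scaling limit}\label{sec:limit}

We first check that the limit exists. Let $G$ be an $m\times m$ matrix with density proportional to $\det(G)^2\exp(-\tr G^\top G/2)$. Orthogonalizing its columns from last to first gives $G=O\Lambda$, with $O$ orthogonal and $\Lambda$ lower triangular. The entries of $\Lambda$ are independent, with $\Lambda_{jj}\sim\chi_{j+2}$ and standard Gaussians below the diagonal. This is Bartlett's decomposition, with the weight $\det(G)^2$ adding two degrees of freedom. Comparing with \eqref{eq:build}, the rows of $\Lambda^{-1}$ have the law of $b_1,\dots,b_m$.

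\begin{lemma}\label{lem:limit}
Almost surely $j^{-1}\sum_{i\le j}b_ib_i^\top$ converges in trace norm to an operator $\Sigma$. The Gram matrix of $q_1,\dots,q_m$ has the same law as that of $m$ independent samples from the random measure $\mu$.
\end{lemma}

\begin{proof}
Since $\E\chi_{j+2}^{-2}=1/j$, the positive operators
$$\frac1{j+1}\sum_{i\le j}b_ib_i^\top+\sum_{i>j}\frac{\mathbf e_i\mathbf e_i^\top}{i(i+1)}$$
form a martingale with expected trace $1$. Their entries converge a.s. The trace over the coordinates beyond $k$ is a nonnegative martingale of mean $1/(k+1)$, so its supremum tends to $0$ a.s.\ as $k\to\infty$. This gives convergence in trace norm.

By \eqref{eq:build}, the law of $q_j$ given the past converges a.s.\ to $\mu$. By the strong law for bounded martingale differences, so does the empirical measure of $q_1,\dots,q_j$. The Gram matrix of $b_1,\dots,b_m$ has the law of $(G^\top G)^{-1}$, so the Gram matrix of the $q_i$ is exchangeable. Now sample $m$ of the first $j$ points and let $j\to\infty$.
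\end{proof}

The matrix $G^\top G$ is a real Wishart matrix with $m+2$ degrees of freedom. So the eigenvalues of $\Sigma$ are, up to normalization, the reciprocals of the points of a hard edge process of Ram\'irez and Rider \cite{RR}.

The last step reduces the inverse of a large matrix to that of a small one, in the spirit of Tao and Vu \cite{TV}. For the determinantal measure this reduction is exact.

\begin{proof}[Proof of Theorem \ref{thm:main}]
At a cost of $o(1)$ in total variation, take $\sigma_1,\dots,\sigma_m$ to be uniform distinct simplices outside $T$. Let $T^+=T\cup\{\sigma_1,\dots,\sigma_m\}$. Its space of $d$-cycles has dimension $m$. Choose a basis depending only on $T^+$, and let $\Psi(\tau)\in\R^m$ list the coefficients of $\tau$ in the basis cycles. We choose the basis so that the empirical law $\nu$ of $\Psi$ has second moment matrix $\mathrm{Id}$.

Let $B$ be the matrix with columns $\Psi(\sigma_1),\dots,\Psi(\sigma_m)$. Given $T^+$, the probability of $(\sigma_1,\dots,\sigma_m)$ is proportional to $\det\Gamma_{T^+\setminus\{\sigma_1,\dots,\sigma_m\}}$. Up to sign, the maximal minors of a matrix of full row rank are proportional to the complementary minors of a basis of its kernel. Hence, given $T^+$,
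\begin{equation}\label{eq:B}
B\ \text{ has law }\ \frac{\det(B)^2}{m!}\,\nu^{\otimes m}(dB).
\end{equation}
The cycle $\sigma_j-F(\partial\sigma_j)$ has coefficient $\delta_{ij}$ on $\sigma_i$. So for $\tau\in T$,
\begin{equation}\label{eq:F}
\big(F(\partial\sigma_j)(\tau)\big)_{j\le m}=-B^{-1}\Psi(\tau).
\end{equation}

Pass to a subsequence along which $\nu$ converges in distribution, and let $C\preceq\mathrm{Id}$ be the second moment matrix of the limit. For each $u\in\Q^m$, the restriction of $u\cdot\Psi$ to $T$ has boundary supported on at most $m(d+1)$ ridges. By Theorem \ref{thm:gauss}(2), its limiting law is that of $\sqrt{tW}g$. Since $\E W=1$, we have $t=u^\top Cu$. By the Cram\'er--Wold theorem, the limit of $\nu$ is the law of $\sqrt W\,C^{1/2}g$.

We claim that $C=\mathrm{Id}$. If $m=1$, then $B^2=(N+1)/(1+\|F(\partial\sigma_1)\|_2^2)$, which is tight by Theorem \ref{thm:support}. By \eqref{eq:B}, this says that no part of the second moment of $\nu$ escapes to infinity. So $C=1$.

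For general $m$, let $u$ be a unit vector orthogonal to $\Psi(\sigma_2),\dots,\Psi(\sigma_m)$. Then $u\cdot\Psi$ is the normalized cycle of $T\cup\{\sigma_1\}$, so in the limit $u^\top Cu=1$ by the case $m=1$. By \eqref{eq:B}, these $m-1$ vectors have density proportional to the squared norm of their exterior product. The exterior product of $m-1$ independent samples from $\nu$ has scalar second moment matrix, so $\E[uu^\top\mid T^+]=\mathrm{Id}/m$. Therefore $\E\tr C=m$, which proves the claim.

Thus $\nu$ converges in probability to the law of $\sqrt Wg$, together with its second moments. By Hadamard's inequality we may pass to the limit in \eqref{eq:B}. By \eqref{eq:W}, the size-biased version of $W$ is $1/Y$. So $B$ converges in law to $G\diag(Y_j^{-1/2})$. By \eqref{eq:F}, the empirical law of the coefficient vectors converges to the law of
$$\sqrt W\,\diag(\sqrt{Y_j})\,G^{-1}g$$
given $G$ and the $Y_j$. Here $G^{-1}=\Lambda^{-1}O^\top$ may be replaced by $\Lambda^{-1}$. This proves (2).

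By \eqref{eq:W}, $\E\sqrt W=\E\sqrt Y$. So (2) gives, jointly for all $i,j\le m$,
$$\frac{\area(\partial\sigma_i-\partial\sigma_j)}{\gamma N}\to\|q_i-q_j\|,\qquad\frac{\|F(\partial\sigma_i-\partial\sigma_j)\|_2}{\sqrt N}\to\|q_i-q_j\|$$
in law. By Lemma \ref{lem:limit}, the limit is the distance matrix of $m$ samples from $(\ell^2,\|\cdot\|,\mu)$. Convergence in law of these matrices for every $m$ is equivalent to convergence in distribution in the Gromov--Prokhorov topology \cite{GPW,Lohr}. This proves (1).
\end{proof}

\section{Questions}\label{sec:questions}

We close with three problems suggested by the proof.

\begin{itemize}
\item {\bf Does the uniform hypertree have a scaling limit?} The extra two degrees of freedom in $\chi_{j+2}$ come from the weight $|H_{d-1}(T)|^2$. This suggests using $\chi_j$ in \eqref{eq:build} for the uniform measure. However, Theorem \ref{thm:MP} and Section \ref{sec:size} both depend on the determinantal weights.

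\item {\bf How large is the largest filling?} The limit space is unbounded, so $\max_\sigma\area(\partial\sigma)/N$ tends to infinity in probability. Our argument gives no rate.

\item {\bf Is the limit universal?} The coupling of \cite{MP} holds in regular complexes of growing degree. It would be interesting to know what expansion is needed for their determinantal hyperforests to have the limit in Theorem \ref{thm:main}.
\end{itemize}

\end{document}
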